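\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\CD{{\mathcal D}}
\def\CH{{\mathcal H}}
\def\CM{{\mathcal M}}
\def\CO{{\mathcal O}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dbar}{\overline{\partial}}
\renewcommand{\div}{\operatorname{div}}

\title{A short construction of real diffusions with complex spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bony and Michel have shown that the exponentially small spectral gap of a real diffusion can be carried by two non-real eigenvalues, or by a Jordan block. We give a short common proof of these two theorems. It rests on the first Taylor term of one eigenfunction at the center of symmetry, and needs neither nodal sets nor Eyring--Kramers asymptotics.
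\end{abstract}

\maketitle

\section{Introduction} \label{s1}

At low temperature $h$, a diffusion in a potential $f$ with several wells relaxes on exponentially long time scales, which are governed by the small eigenvalues of its generator. After a conjugation, the generator becomes an operator with real coefficients
\begin{equation*}
P = - h \div \circ A \circ h \nabla + \frac{1}{2} \big( b \cdot h \nabla + h \div \circ b \big) + c ,
\end{equation*}
such that $P$ and $P^{*}$ annihilate $e^{- f / h}$. Its small eigenvalues obey the Eyring--Kramers law, see \cite{BGK,HKN} for reversible processes and \cite{BLM,LM} for irreversible ones. In the latter case $P$ is not self-adjoint, but its spectrum is still symmetric with respect to the real axis. Hence a small eigenvalue is real and simple unless it shares its asymptotic expansion with another one. Bony and Michel \cite{BM} proved that exceptions do occur. By perturbing the double eigenvalue of a symmetric triple well, they obtained a non-real spectral gap, and also a spectral gap with a Jordan block.

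The heart of the problem is to show that the perturbations act non-trivially on the double eigenspace. In \cite{BM}, which contains the only proof known to us, this takes two separate arguments. The drift is treated by a global study of nodal lines, based on Courant's theorem, the results of Cheng \cite{Ch} and the domain monotonicity of Dirichlet eigenvalues. The diffusion coefficient is treated by computing three interaction matrices with the sharp quasimodes of \cite{BLM} and the Laplace method.

We replace both arguments with one local observation. Combine the two eigenfunctions into a complex function $w$ on which the rotation acts by a cube root of unity, and put $W = e^{f / h} w$. By symmetry, the Taylor series of $W$ at the center starts with a multiple of $z^{k}$ or of $\overline{z}^{k}$, so the Jacobian of $W$ is not zero. On the other hand, the eigenvalue equation prevents $W$ from being harmonic, so $W$ is not conformal. The first fact takes care of the drift, and the second of the diffusion coefficient.

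The model, the form of the perturbations, the role of the Jacobian and the use of the inverse function theorem with four parameters all come from \cite{BM}. The last device is a non-self-adjoint version of Arnold's transversality hypothesis, see \cite{CdV,GK}. The harmonicity of the first Taylor term of an eigenfunction is classical, see \cite{HW} or \cite[Theorem 2.8]{BH}. What is new here is Lemma \ref{l3} and its use in Lemma \ref{l4}.

\section{Statement of the results} \label{s2}

Let $R$ be the rotation of angle $2 \pi / 3$ about the origin of $\R^{2}$. As in \cite{BM}, we fix an $R$-invariant smooth Morse function $f$, equal to $\vert x \vert^{2}$ for large $\vert x \vert$, which has seven critical points: three global minima, three saddle points and one local maximum. Since $0$ is the only fixed point of $R$, the maximum lies at $0$ and the minima form one orbit $m , R m , R^{2} m$. The Hessian of $f$ at $0$ commutes with $R$ and is therefore scalar, that is
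\begin{equation} \label{e1}
\nabla f ( x ) = - \kappa x + \CO ( \vert x \vert^{2} ) \qquad \text{with} \qquad \kappa > 0 .
\end{equation}
The unperturbed operator is the Witten Laplacian
\begin{equation*}
P_{0} = d_{f}^{*} \circ d_{f} = - h^{2} \Delta + \vert \nabla f \vert^{2} - h \Delta f , \qquad d_{f} = e^{- f / h} \circ h \nabla \circ e^{f / h} .
\end{equation*}
It is self-adjoint and non-negative on $\CD = H^{2} ( \R^{2} ) \cap \< x \>^{- 2} L^{2} ( \R^{2} )$, its resolvent is compact and its kernel is spanned by $e^{- f / h}$. The only semiclassical result that we use is the following classical count of eigenvalues.

\begin{proposition}[Harmonic approximation]\sl \label{p1}
For some $\lambda_{*} > 0$ and all small $h$, the spectrum of $P_{0}$ in $] - \infty , \lambda_{*} h ]$ consists of three eigenvalues $0 = \lambda_{1} < \lambda_{2} \leq \lambda_{3}$, repeated according to multiplicity.
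\end{proposition}

This is a case of \cite[Theorem 1.1]{Si}, see also \cite[Chapter 11]{CFKS}. Indeed, by that theorem the eigenvalues of $h^{- 1} P_{0}$ converge to the numbers $\sum_{i = 1}^{2} ( ( 2 n_{i} + 1 ) \vert \kappa_{i} \vert - \kappa_{i} )$, where $n \in \N^{2}$ and $\kappa_{1} , \kappa_{2}$ are the eigenvalues of the Hessian of $f$ at a critical point. The value $0$ occurs once for each minimum. In what follows, $\lambda_{*}$ is any constant for which Proposition \ref{p1} holds.

Given compactly supported real coefficients $\chi$ and $b$, consider on $\CD$ the operators
\begin{equation*}
B = \frac{1}{2} \big( b \cdot h \nabla + h \div \circ b \big) , \qquad P_{\rm com} = P_{0} + B , \qquad P_{\rm Jor} = d_{f}^{*} \circ ( 1 + \chi ) \circ d_{f} + B .
\end{equation*}
We write $a \in S ( r )$ when $\vert \partial_{x}^{\alpha} a ( x , h ) \vert \leq C_{\alpha} r ( h )$ for all $\alpha \in \N^{2}$, $x \in \R^{2}$ and $h \in ] 0 , 1 ]$. In the next two statements, $r ( h ) = \CO ( h^{\infty} )$ is an arbitrary positive function and $\Omega$ is an arbitrary open disc centered at $0$, independent of $h$.

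\begin{theorem}[Non-real eigenvalues]\sl \label{t1}
One can find $b \in C_{0}^{\infty} ( \Omega ; \R^{2} ) \cap S ( r )$ such that $B e^{- f / h} = 0$ and, for all small $h$, the spectrum of $P_{\rm com}$ in $\{ \re \zeta < \lambda_{*} h / 2 \}$ consists of three simple eigenvalues
\begin{equation*}
\mu_{1} = 0 , \qquad \mu_{2} = \lambda_{2} + \CO ( r ) , \qquad \mu_{3} = \overline{\mu_{2}} , \qquad \text{with} \qquad \im \mu_{2} \neq 0 .
\end{equation*}
\end{theorem}

\begin{theorem}[Jordan block]\sl \label{t2}
One can find $\chi \in C_{0}^{\infty} ( \Omega ; \R ) \cap S ( r )$ and $b \in C_{0}^{\infty} ( \Omega ; \R^{2} ) \cap S ( r )$ such that $B e^{- f / h} = 0$ and, for all small $h$, the spectrum of $P_{\rm Jor}$ in $\{ \re \zeta < \lambda_{*} h / 2 \}$ consists of the simple eigenvalue $\lambda_{1} = 0$ and of the eigenvalue $\lambda_{2}$, which has algebraic multiplicity two and a non-trivial Jordan block.
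\end{theorem}

These are the two main theorems of \cite{BM}, with additional information on the supports. By taking $\Omega$ small, one leaves $P_{0}$ unchanged near all the minima and all the saddle points, whereas the coefficient $\chi$ of \cite{BM} is located at the saddle points. As in that paper, the perturbation theory is carried out at fixed $h$, and it gives no lower bound on $\vert \im \mu_{2} \vert$.

The plan is the following. Section \ref{s3} contains the local study of the eigenfunction, and Section \ref{s4} turns it into a choice of perturbations. In Section \ref{s5} we reduce the problem to a $2 \times 2$ matrix and prove Theorem \ref{t1}. Theorem \ref{t2} is read off the same matrix in Section \ref{s6}.

\section{Spectral properties of $P_{0}$} \label{s3}

We set $\omega = e^{2 i \pi / 3}$ and $z = x_{1} + i x_{2}$, so that $R$ is the multiplication by $\omega$. As usual, $\partial = \frac{1}{2} ( \partial_{x_{1}} - i \partial_{x_{2}} )$ and $\dbar = \frac{1}{2} ( \partial_{x_{1}} + i \partial_{x_{2}} )$. We first recover the double eigenvalue of \cite{BM} by working in a symmetry sector.

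\begin{lemma}\sl \label{l1}
For small $h$, we have $\lambda_{2} = \lambda_{3} = \CO ( e^{- \delta / h} )$ with $\delta > 0$. The corresponding eigenspace has a real orthonormal basis $( u_{1} , u_{2} )$ such that $w = u_{1} + i u_{2}$ satisfies $w \circ R = \omega w$.
\end{lemma}

\begin{proof}
The space $\CH = \{ u \in L^{2} ( \R^{2} ) ; \ u \circ R = \omega u \}$ reduces $P_{0}$. Fix $\psi \in C_{0}^{\infty} ( \R^{2} ) \cap \CH$ equal to $\omega^{j}$ near $R^{j} m$ for each $j$. Since $f > \min f$ on $\supp \nabla \psi$, the Rayleigh quotient of $\psi e^{- f / h} \in \CH$ is
\begin{equation*}
h^{2} \Vert e^{- f / h} \nabla \psi \Vert^{2} \, \Vert e^{- f / h} \psi \Vert^{- 2} = \CO ( e^{- \delta / h} ) .
\end{equation*}
Thus $P_{0}$ has an eigenfunction $w \in \CH$, with $\Vert w \Vert^{2} = 2$, whose eigenvalue is $\lambda = \CO ( e^{- \delta / h} )$. We have $\lambda > 0$ because $e^{- f / h} \notin \CH$. The change of variables $R$ gives $\int w^{2} = \omega^{2} \int w^{2}$, whence $\int w^{2} = 0$. This means that the eigenfunctions $u_{1} = \re w$ and $u_{2} = \im w$ are orthonormal, and Proposition \ref{p1} forces $\lambda = \lambda_{2} = \lambda_{3}$.
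\end{proof}

We will need to know that $w$ has a non-zero Taylor series. This is Carleman's unique continuation theorem \cite{Ca}. For completeness we recall a standard proof, which uses the weighted $\dbar$ inequality (see \cite{Ho}). A smooth function is called flat if its Taylor series at $0$ vanishes.

\begin{lemma}[Carleman]\sl \label{l2}
If $u , V \in C^{\infty} ( \R^{2} )$, $\Delta u = V u$ and $u$ is flat, then $u = 0$.
\end{lemma}

\begin{proof}
For $a > 0$, the operator $T = \dbar - a z / 2$ satisfies $[ T^{*} , T ] = a$, so $\Vert T y \Vert^{2} \geq a \Vert y \Vert^{2}$ for $y \in C_{0}^{\infty} ( \R^{2} )$. Take $y = z^{- n} e^{a \vert z \vert^{2} / 2} v$ with $v \in C_{0}^{\infty} ( \R^{2} )$ flat, and put $\Vert v \Vert_{n} = \Vert y \Vert$. We get $\Vert \dbar v \Vert_{n}^{2} \geq a \Vert v \Vert_{n}^{2}$ and, by conjugation, the same bound for $\partial$. Hence $\Vert \Delta v \Vert_{n} \geq 4 a \Vert v \Vert_{n}$. Now let $v = \psi u$, where $\psi \in C_{0}^{\infty} ( \R^{2} )$ equals $1$ on $\{ \vert z \vert \leq L \}$, and let $4 a = 1 + \sup_{\supp \psi} \vert V \vert$. Then $\Vert v \Vert_{n} \leq \Vert [ \Delta , \psi ] u \Vert_{n} \leq C L^{- n}$ with $C$ independent of $n$. Letting $n \to \infty$ gives $u = 0$ on $\{ \vert z \vert < L \}$, and $L$ is arbitrary.
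\end{proof}

From now on, $h$ is small enough for Lemma \ref{l1} to hold. The functions $U_{j} = e^{f / h} u_{j}$ and $W = e^{f / h} w = U_{1} + i U_{2}$ are smooth by elliptic regularity, and
\begin{equation} \label{e2}
h^{2} \Delta W = 2 h \nabla f \cdot \nabla W - \lambda_{2} W , \qquad W \circ R = \omega W .
\end{equation}
Two quadratic expressions in $\nabla W$ will govern the perturbations, namely
\begin{align*}
p &= \partial_{x_{1}} U_{1} \, \partial_{x_{2}} U_{2} - \partial_{x_{2}} U_{1} \, \partial_{x_{1}} U_{2} = \vert \partial W \vert^{2} - \vert \dbar W \vert^{2} , \\
q &= \vert \nabla U_{1} \vert^{2} - \vert \nabla U_{2} \vert^{2} + 2 i \, \nabla U_{1} \cdot \nabla U_{2} = \nabla W \cdot \nabla W = 4 \, \partial W \, \dbar W .
\end{align*}
The next lemma is the key point of the paper.

\begin{lemma}\sl \label{l3}
There is a point $x_{0} \in \Omega$, depending on $h$, such that $p ( x_{0} ) \neq 0$ and $q ( x_{0} ) \neq 0$.
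\end{lemma}

\begin{proof}
By Lemma \ref{l2}, $w$ is not flat, and so neither is $W$. Let $H$ be the first non-zero homogeneous term of the Taylor series of $W$ at $0$, and let $k$ be its degree. We have $H \circ R = \omega H$, and in particular $k \geq 1$. Since $x \cdot \nabla H = k H$, the relations \eqref{e1} and \eqref{e2} give
\begin{equation} \label{e3}
h^{2} \Delta W = - ( 2 h \kappa k + \lambda_{2} ) H + \CO ( \vert x \vert^{k + 1} ) .
\end{equation}
The right hand side has no term of degree $k - 2$. Thus $\Delta H = 0$, that is $H = c z^{k} + c' \overline{z}^{k}$. Because $\omega^{k}$ and $\omega^{- k}$ cannot both be equal to $\omega$, the identity $H \circ R = \omega H$ implies that $c$ or $c'$ vanishes.

Suppose that $H = c z^{k}$. In the other case, exchange $\partial$ and $\dbar$. Then
\begin{equation*}
\partial W = c k z^{k - 1} + \CO ( \vert x \vert^{k} ) \qquad \text{and} \qquad \dbar W = \CO ( \vert x \vert^{k} ) ,
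\end{equation*}
so that $\vert \dbar W \vert < \vert \partial W \vert$ in a punctured neighborhood of $0$. Moreover $2 h \kappa k + \lambda_{2} > 0$, and \eqref{e3} shows that $\Delta W = 4 \partial \dbar W$ does not vanish identically in any neighborhood of $0$. The same is then true of $\dbar W$. Hence $0 < \vert \dbar W \vert < \vert \partial W \vert$ at points arbitrarily close to $0$.
\end{proof}

\section{Construction of the perturbations} \label{s4}

Following \cite{BM}, we associate with $\chi , g \in C_{0}^{\infty} ( \R^{2} ; \R )$ the real operator
\begin{equation*}
K ( \chi , g ) = d_{f}^{*} \circ ( \chi I + g J ) \circ d_{f} \qquad \text{with} \qquad J = \begin{pmatrix} 0 & 1 \\ - 1 & 0 \end{pmatrix} ,
\end{equation*}
which annihilates $e^{- f / h}$. Its second part has the required form:
\begin{equation} \label{e4}
K ( 0 , g ) = B \qquad \text{for} \qquad b = J ( h \nabla g - 2 g \nabla f ) .
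\end{equation}
Indeed, $e^{- 2 f / h} b = h J \nabla ( g e^{- 2 f / h} )$ is divergence free, which means that $h \div b = 2 b \cdot \nabla f$. Then, for $u = e^{- f / h} U$,
\begin{equation*}
K ( 0 , g ) u = - h^{2} e^{f / h} \div \big( g e^{- 2 f / h} J \nabla U \big) = h e^{- f / h} b \cdot \nabla U = b \cdot h \nabla u + ( b \cdot \nabla f ) u = B u .
\end{equation*}
Let $\CM ( \chi , g )$ be the real $2 \times 2$ matrix with entries
\begin{equation} \label{e5}
\< u_{j} , K ( \chi , g ) u_{k} \> = \int \nabla U_{j} \cdot ( \chi I + g J ) \nabla U_{k} \, d \nu , \qquad d \nu = h^{2} e^{- 2 f / h} d x .
\end{equation}
A single bump function and its rotations are enough to generate all the real matrices.

\begin{lemma}\sl \label{l4}
There exists $\theta ( x , h ) \in C_{0}^{\infty} ( \Omega ; \R ) \cap S ( 1 )$ such that, for small $h$,

$1)$ $\CM ( 0 , \theta ) = \gamma J$ for some real number $\gamma ( h ) \neq 0$,

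$2)$ the matrices $\CM ( \theta \circ R^{- j} , 0 )$, $j = 1 , 2 , 3$, form a basis of the real symmetric matrices.
\end{lemma}

\begin{proof}
Fix a non-zero function $\phi \geq 0$ in $C_{0}^{\infty} ( \R^{2} )$ and set $\theta ( x ) = e^{- 1 / \eta} \phi ( ( x - x_{0} ) / \eta )$, with $x_{0}$ given by Lemma \ref{l3}. The prefactor, borrowed from \cite{BM}, makes each derivative of $\theta$ bounded uniformly in $x_{0}$ and $\eta \in ] 0 , 1 ]$. By continuity of $p$ and $q$, we can choose $\eta = \eta ( h )$ so small that $\supp \theta \subset \Omega$ and
\begin{equation*}
\gamma = \int \theta p \, d \nu \neq 0 , \qquad \beta = \int \theta q \, d \nu \neq 0 , \qquad t = \int \theta \vert \nabla W \vert^{2} d \nu \geq \vert \beta \vert > 0 .
\end{equation*}
Since $\nabla U_{1} \cdot J \nabla U_{2} = p$, point $1)$ follows from \eqref{e5}.

Identify the real symmetric matrices with $\R \times \C$ through $N \mapsto ( N_{1 1} + N_{2 2} , N_{1 1} - N_{2 2} + 2 i N_{1 2} )$. By \eqref{e5}, $\CM ( \chi , 0 )$ becomes $( \int \chi \vert \nabla W \vert^{2} d \nu , \int \chi q \, d \nu )$. Now $\nu$ and $\vert \nabla W \vert^{2}$ are $R$-invariant, while $q \circ R = \omega^{2} q$. The three matrices in $2)$ therefore become $( t , \omega^{2 j} \beta )$. These are the vertices of an equilateral triangle in the plane $\{ t \} \times \C$, which does not contain the origin. Hence they are linearly independent over $\R$.
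\end{proof}

For $\tau \in \R^{4}$, we define
\begin{equation*}
\chi_{\tau} = \sum_{j = 1}^{3} \tau_{j} \, \theta \circ R^{- j} , \qquad g_{\tau} = \tau_{4} \theta , \qquad K_{\tau} = K ( \chi_{\tau} , g_{\tau} ) , \qquad P_{\tau} = P_{0} + K_{\tau} .
\end{equation*}
By \eqref{e4}, $P_{\tau}$ is of the form $P_{\rm Jor}$ with $B e^{- f / h} = 0$, and it is of the form $P_{\rm com}$ if $\tau_{1} = \tau_{2} = \tau_{3} = 0$. Its coefficients $\chi$ and $b$ are supported in $\Omega$, where the derivatives of $f$ are bounded. Since $\theta \in S ( 1 )$, they belong to $S ( r )$ as soon as $\vert \tau ( h ) \vert \leq r ( h )$. It only remains to choose such a $\tau ( h )$ for each small $h$. For the other values of $h$, we take $\chi = 0$ and $b = 0$.

\section{Proof of Theorem \ref{t1}} \label{s5}

We fix a small $h$ and use the standard reduction of perturbation theory \cite{Ka}. The constants in $\CO_{h}$ may depend on $h$.

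\begin{proposition}\sl \label{p2}
For $\tau$ near $0$, the operator $P_{\tau}$ is closed on $\CD$. Its spectrum in $\{ \re \zeta < \lambda_{*} h / 2 \}$ consists of the simple eigenvalue $0$ and of two non-zero eigenvalues, counted with algebraic multiplicity. On the spectral subspace of the latter, $P_{\tau}$ has the matrix $\lambda_{2} I + Q ( \tau )$ in a suitable basis, where $Q$ is real, smooth in $\tau$ and
\begin{equation} \label{e6}
Q ( \tau ) = \CM ( \chi_{\tau} , g_{\tau} ) + \CO_{h} ( \vert \tau \vert^{2} ) .
\end{equation}
\end{proposition}

\begin{proof}
Let $D_{1}$ and $D_{2}$ be the open discs of radius $\lambda_{2} / 3$ centered at $0$ and $\lambda_{2}$. By Lemma \ref{l1}, their closures lie in $\{ \re \zeta < \lambda_{*} h / 2 \}$. Let $Z$ be this half-plane with the two discs removed. For $\zeta \in Z$ and $s$ in the spectrum of $P_{0}$, we have $\vert s - \zeta \vert \geq \lambda_{2} / 3$ if $s \in \{ 0 , \lambda_{2} \}$ and $\vert s - \zeta \vert \geq s / 2$ otherwise. Thus $( P_{0} - \zeta )^{- 1} : L^{2} \to \CD$ is bounded uniformly on $Z$, where $\CD$ carries the graph norm. Since $K_{\tau} = \CO_{h} ( \vert \tau \vert ) : \CD \to L^{2}$, the Neumann series shows that, for small $\tau$,
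\begin{equation*}
( P_{\tau} - \zeta )^{- 1} = ( P_{0} - \zeta )^{- 1} \big( 1 + K_{\tau} ( P_{0} - \zeta )^{- 1} \big)^{- 1} : L^{2} \longrightarrow \CD
\end{equation*}
exists for all $\zeta \in Z$ and is analytic in $\tau$. So $P_{\tau}$ is closed and has no spectrum in $Z$. Its Riesz projectors for $D_{1}$ and $D_{2}$ are smooth in $\tau$ as operators from $L^{2}$ to $\CD$, and keep their ranks $1$ and $2$. The eigenvalue in $D_{1}$ is $0$, because $P_{\tau} e^{- f / h} = 0$.

The projector $\Pi_{\tau}$ for $D_{2}$ commutes with complex conjugation, so the functions $e_{k} = \Pi_{\tau} u_{k}$ are real. They satisfy $e_{k} = u_{k} + \CO_{h} ( \vert \tau \vert )$ in $\CD$. Hence they form a basis of the range of $\Pi_{\tau}$, and $G = ( \< u_{j} , e_{k} \> )_{j , k} = I + \CO_{h} ( \vert \tau \vert )$. Let $Q$ be the matrix of $P_{\tau} - \lambda_{2}$ in this basis. As $P_{0}$ is self-adjoint and $P_{0} u_{j} = \lambda_{2} u_{j}$,
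\begin{equation*}
( G Q )_{j , k} = \< u_{j} , ( P_{\tau} - \lambda_{2} ) e_{k} \> = \< u_{j} , K_{\tau} e_{k} \> = \< u_{j} , K_{\tau} u_{k} \> + \CO_{h} ( \vert \tau \vert^{2} ) .
\end{equation*}
This shows that $Q$ is real and smooth, and gives \eqref{e6}.
\end{proof}

Take $\tau = ( 0 , 0 , 0 , \varepsilon )$. By \eqref{e6} and Lemma \ref{l4} $1)$, $\varepsilon^{- 1} Q ( \tau )$ tends to $\gamma J$ as $\varepsilon \to 0$, and the eigenvalues $\pm i \gamma$ of $\gamma J$ are not real. We can thus choose $\varepsilon \in ] 0 , r ( h ) ]$ so small that Proposition \ref{p2} applies and that the real matrix $Q ( \tau )$ has two non-real conjugate eigenvalues of modulus at most $r ( h )$. Theorem \ref{t1} follows with $P_{\rm com} = P_{\tau}$. \qed

\section{Proof of Theorem \ref{t2}} \label{s6}

By \eqref{e6}, $Q ( 0 ) = 0$ and the differential of $Q$ at $0$ is the map $\tau \mapsto \CM ( \chi_{\tau} , g_{\tau} )$. By Lemma \ref{l4}, this is an isomorphism from $\R^{4}$ onto the real $2 \times 2$ matrices. The inverse function theorem shows that every sufficiently small real matrix is equal to $Q ( \tau )$ for some $\tau$ with $\vert \tau \vert \leq r ( h )$ to which Proposition \ref{p2} applies. In particular, for some such $\tau$ and some $\rho \neq 0$,
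\begin{equation*}
\lambda_{2} I + Q ( \tau ) = \begin{pmatrix} \lambda_{2} & \rho \\ 0 & \lambda_{2} \end{pmatrix} .
\end{equation*}
Theorem \ref{t2} follows with $P_{\rm Jor} = P_{\tau}$. \qed

\end{document}
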